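# A short elementary proof of the Wang–Zhang theorem on generalized principal eigenvalues of periodic nonlocal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved that the spectral bound of a time-periodic cooperative nonlocal dispersal operator satisfies both Collatz–Wielandt formulas, depends continuously on the coefficients, and is a two-sided monotone limit of principal eigenvalues. We give a short proof under the same hypotheses. It uses no Krein–Rutman theorem, no compact operators, no essential spectrum and no spectral perturbation theory. The same estimates give a short treatment of their threshold theorem for the nonlinear system. One assertion of that second theorem, uniform extinction in the critical case, is false as stated. We give a counterexample and the exact condition under which it holds.

## 1. The theorem, earlier proofs, and what is new

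Let $\Omega\subset\mathbb R^N$ be a bounded domain (open and connected), and let $X=C(\overline\Omega;\mathbb R^m)$ with the maximum norm. Inequalities between vectors, matrices and functions are entrywise and pointwise. We write $v\gg0$ if every component of $v$ is everywhere positive. Put
$$(\mathcal Jv)_i(x)=d_i\int_\Omega J_i(x,y)v_i(y)\,dy,$$
where $d_i>0$ and each $J_i\ge0$ is continuous with $J_i(x,x)>0$. Let $L(x,t)=(\ell_{ik}(x,t))$ be an $m\times m$ matrix, continuous on $\overline\Omega\times\mathbb R$ and $T$-periodic in $t$. Assume:

- **(L1)** $\ell_{ik}\ge0$ for $i\ne k$.
- **(L2)** The matrix $\int_0^T\!\int_\Omega L\,dx\,dt$ is irreducible.

On $Y=C([0,T];X)$ consider the operator
$$\mathscr L\phi=\mathcal J\phi+L\phi-\phi_t,\qquad \phi\in\mathbb X=\{\phi\in C^1([0,T];X):\phi(0)=\phi(T)\}.$$
Let $\mathbb P=\{\phi\in\mathbb X:\phi\gg0\}$. The spectral bound is $s(\mathscr L)=\sup\{\operatorname{Re}z:z\in\sigma(\mathscr L)\}$. It is called the *principal eigenvalue*, written $\lambda_p(\mathscr L)$, if it has an eigenfunction in $\mathbb P$. Such an eigenfunction need not exist. The two Collatz–Wielandt numbers are
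$$\lambda_-=\sup\{\mu:\mathscr L\phi\ge\mu\phi\text{ for some }\phi\in\mathbb P\},\qquad
\lambda_+=\inf\{\mu:\mathscr L\phi\le\mu\phi\text{ for some }\phi\in\mathbb P\}.$$

**Theorem A** (Wang and Zhang [1, Theorem 1.1]). *Assume (L1) and (L2). There are continuous $T$-periodic matrices $L^-_\varepsilon\le L\le L^+_\varepsilon$, $\varepsilon>0$, respectively nonincreasing and nondecreasing in $\varepsilon$ and converging uniformly to $L$ as $\varepsilon\to0$, with the following properties.*

1. *The corresponding operators $\mathscr L^\pm_\varepsilon$ have principal eigenvalues.*
2. *We have $\lambda_p(\mathscr L^-_\varepsilon)\le\lambda_p(\mathscr L^+_\varepsilon)$. These numbers are respectively strictly decreasing and strictly increasing in $\varepsilon$, and have a common limit $\lambda(\mathscr L)$ as $\varepsilon\to0$.*
3. *We have $\lambda(\mathscr L)\in\sigma(\mathscr L)$ and $\lambda(\mathscr L)=\lambda_-=\lambda_+=s(\mathscr L)$.*
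4. *The number $\lambda(\mathscr L)$ depends continuously on $L$ in the uniform norm.*

### Earlier proofs

The established method comes from the scalar theory of Coville [2], Shen and Zhang [3], and Rawal and Shen [4]. One first proves a criterion for the existence of a principal eigenvalue, and then perturbs the coefficients until the criterion applies. Scalar Collatz–Wielandt formulas are in [5, 6]. Existence criteria for periodic systems are due to Bao and Shen [7].

Wang and Zhang carry out this method for autonomous systems in [8] and for periodic systems in [1]. The proof of Theorem A in [1] uses:

- the essential spectrum of the period map;
- the generalized Krein–Rutman theorem;
- a non-integrability criterion, proved with a continuous family of Floquet eigenfunctions;
- eventual strong positivity of the evolution;
- perturbation theory for spectra and for isolated eigenvalues.

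The later treatments known to me also start from an existence criterion. Wu, Li, Sun and Vo [9] use the perturbation theory of resolvent positive operators. They allow coupled kernels and obtain smooth approximations, and they prove the Collatz–Wielandt formulas under pointwise irreducibility. Zhang and Zhao [10] treat autonomous homogeneous nonlinear operators by applying a nonlinear Krein–Rutman theorem to compact auxiliary maps. The recent paper [11] takes the approximation theorem from [8].

### What is new

The main contribution is a proof of Theorem A that needs no existence theory for eigenvalues. We construct a positive approximate eigenfunction first, and read off the perturbation from it.

**Proposition B.** *Assume (L1) and (L2). For every $\varepsilon>0$ there is $\phi\in\mathbb P$, with $\phi_t(0)=\phi_t(T)$, such that*
$$(\lambda_--\varepsilon)\phi\le\mathscr L\phi\le(\lambda_-+\varepsilon)\phi.$$

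Such a $\phi$ is an exact eigenfunction once the diagonal of $L$ is changed by at most $\varepsilon$. To find it, we show that $\lambda_-$ bounds the growth rate of the minimum of a positive solution, then of its integral, and then of its maximum. The resolvent therefore exists and is positive at $\lambda_-+\varepsilon$. Applying it once to a nearly optimal subsolution gives $\phi$.

The complete proof is in Sections 2 and 3. It uses variation of constants, the Neumann series, and continuity of the eigenvalues of an $m\times m$ matrix. Section 4, which is not needed for Theorem A, treats the nonlinear theorem [1, Theorem 1.2].

Several individual devices are classical. Lemma 1 is a Doeblin-type minorization, and is a quantitative form of the eventual strong positivity in [1]. Summing an orbit to obtain a subsolution is standard in Collatz–Wielandt theory, for which see [12]. The deduction of continuity from the Collatz–Wielandt formulas is as in [11, Lemma 3.2].

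## 2. Growth of positive solutions

Write $\mathbf 1=(1,\dots,1)$. For $v\in X$ put
$$\langle v\rangle=\sum_i\int_\Omega v_i\,dx,\qquad \min v=\min_{i,x}v_i(x).$$
For operators, $P\ge Q$ means that $Pv\ge Qv$ for all $v\ge0$. The spectral radius of a matrix is $r(\cdot)$. The letters $c,C$ denote positive constants that may change from line to line.

Choose $\kappa>0$ with $L+\kappa I\ge I$, so that $B(t)=\mathcal J+L(\cdot,t)+\kappa I\ge0$. The evolution operator of $u'=(\mathcal J+L)u$ is given by the Picard series
$$\Phi(t,s)=e^{-\kappa(t-s)}\Big(I+\int_s^tB(t_1)\,dt_1+\int_s^t\!\!\int_s^{t_1}B(t_1)B(t_2)\,dt_2\,dt_1+\cdots\Big).\tag{1}$$
All terms are positive operators. Hence $\Phi(t,s)\ge e^{-\kappa(t-s)}I$, and variation of constants gives the comparison principle.

Deleting $\mathcal J$ from (1) gives the evolution operator $\Gamma(t,s)$ of the ordinary differential equations $y'=L(x,t)y$. Thus $0\le\Gamma\le\Phi$. Put $P=\Phi(T,0)$ and $A=\Gamma(T,0)$. The operator $A$ is multiplication by a continuous matrix $A(x)\ge0$, and
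$$Av\le Pv\le Av+C\langle v\rangle\mathbf 1\qquad(v\ge0).\tag{2}$$
For the upper bound, let $u(t)=\Phi(t,0)v$. The kernels are bounded, so $\mathcal Ju\le C\langle u\rangle\mathbf 1$ and $\langle u\rangle'\le C\langle u\rangle$. Hence $\mathcal Ju\le C\langle v\rangle\mathbf 1$ on $[0,T]$. Now use $Pv=Av+\int_0^T\Gamma(T,s)\mathcal Ju(s)\,ds$.

We also have
$$-\infty<\lambda_-\le\lambda_+<\infty.\tag{3}$$
The outer inequalities follow by testing with $\mathbf 1$. For the middle one, let $\mathscr L\psi\ge a\psi$ and $\mathscr L\phi\le b\phi$, with $\psi,\phi\in\mathbb P$ scaled so that $\psi\le\phi$. Comparison gives $e^{anT}\psi(0)\le P^n\psi(0)\le e^{bnT}\phi(0)$ for all $n$, so $a\le b$.

**From now on, $\lambda=\lambda_-$ and $\rho=e^{\lambda T}$.**

**Lemma 1.** *There are an integer $p\ge1$ and $c>0$ such that $P^pv\ge c\langle v\rangle\mathbf 1$ for all $v\ge0$.*

*Proof.* Let $Ev$ be the constant function with value $\int_\Omega v\,dx\in\mathbb R^m$. Choose $r_0>0$ such that all $J_i(x,y)$ are positive for $x,y\in\overline\Omega$ with $|x-y|<r_0$. Since $\overline\Omega$ is compact and connected, there is $q\ge1$ such that any two of its points are joined by a chain in $\overline\Omega$ of $q$ steps shorter than $r_0$, repetitions allowed. Every neighbourhood of a point of $\overline\Omega$ meets $\Omega$ in positive measure. So the continuous kernels of $\mathcal J^q$ are positive on $\overline\Omega\times\overline\Omega$, and $\mathcal J^q\ge cE$.

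Put $M(x)=\int_0^T(L(x,t)+\kappa I)\,dt$ and $\overline M=\int_\Omega M\,dx$. The first integral in (1) gives $P\ge c\mathcal J$ and $P\ge cM$. Hence $P^q\ge cE$ and $P^{q+1}\ge cEM$. With $p=(m-1)(q+1)+q$,
$$P^p\ge c\,(EM)^{m-1}E=c\,\overline M^{\,m-1}E.$$
The matrix $\overline M$ is nonnegative and irreducible with positive diagonal, so all entries of $\overline M^{\,m-1}$ are positive. ∎

**Lemma 2.** *We have $r(A(x))\le\rho$ for all $x\in\overline\Omega$. For every $\tau>\rho$ there is $C_\tau$ such that $\|P^n\|\le C_\tau\tau^n$ for all $n$.*

*Proof.* Let $u_n=P^n\mathbf 1\gg0$.

*Step 1: the minimum.* Fix $n\ge1$ and define $\mu$ by $\min u_n=e^{\mu nT}$. Let $v_k(t)=e^{-\mu(t+kT)}\Phi(t,0)u_k$ for $0\le t\le T$. Each $v_k$ solves $v'=(\mathcal J+L-\mu)v$, and $v_k(T)=v_{k+1}(0)$. Since $v_n(0)\ge\mathbf 1=v_0(0)$, we have $v_n\ge v_0$. Set
$$\psi=v_0+\dots+v_{n-1}+\Big(1-\frac tT\Big)(v_n-v_0)\gg0.$$
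Then
$$\psi(0)=v_1(0)+\dots+v_n(0)=\psi(T),\qquad \mathscr L\psi-\mu\psi=\frac{v_n-v_0}{T}\ge0.$$
By the definition of $\lambda$, we get $\mu\le\lambda$. That is, $\min u_n\le\rho^n$.

*Step 2: the integral.* Lemma 1 and Step 1 give
$$\langle u_n\rangle\le c^{-1}\min u_{n+p}\le C\rho^n.\tag{4}$$
The spectral radius of a nonnegative matrix is at most the sum of its entries. So (2) and (4) give
$$\int_\Omega r(A(x))^n\,dx\le\langle A^n\mathbf 1\rangle\le\langle u_n\rangle\le C\rho^n\qquad\text{for all }n.$$
Since $x\mapsto r(A(x))$ is continuous, this forces $r(A(x))\le\rho$ on $\overline\Omega$.

*Step 3: the maximum.* Let $\tau>\rho$. By Step 2,
$$G(x)=(\tau I-A(x))^{-1}\mathbf 1=\sum_{k\ge0}\tau^{-k-1}A(x)^k\mathbf 1$$
is defined on $\overline\Omega$, and it is continuous because matrix inversion is continuous. It satisfies $\tau G=AG+\mathbf 1\ge\mathbf 1$. By (2) and (4) there is $K\ge\tau$ such that $u_{n+1}\le Au_n+K\tau^n\mathbf 1$ for all $n$. We have $u_0\le KG$, and $u_n\le K\tau^nG$ implies
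$$u_{n+1}\le K\tau^n(AG+\mathbf 1)=K\tau^{n+1}G.$$
By induction and positivity, $\|P^n\|=\|u_n\|\le K\|G\|\tau^n$. ∎

## 3. Proofs of Proposition B and Theorem A

**The resolvent.** Let $\operatorname{Re}z>\lambda$ and $g\in Y$, with the spaces complexified. The solutions of $\phi'=(\mathcal J+L-z)\phi+g$ are
$$\phi(t)=e^{-zt}\Phi(t,0)\phi(0)+\int_0^te^{-z(t-s)}\Phi(t,s)g(s)\,ds.$$
By Lemma 2, the Neumann series for $(I-e^{-zT}P)^{-1}$ converges. So exactly one solution satisfies $\phi(0)=\phi(T)$, namely the one with
$$\phi(0)=\sum_{n\ge0}e^{-znT}P^n\int_0^Te^{-z(T-s)}\Phi(T,s)g(s)\,ds.$$
These formulas show that
$$(z-\mathscr L)^{-1}\text{ exists and is bounded for }\operatorname{Re}z>\lambda,\text{ and is positive for real }z>\lambda.\tag{5}$$

**Proof of Proposition B.** By the definition of $\lambda$, there is $\psi\in\mathbb P$ with $\mathscr L\psi\ge(\lambda-\varepsilon)\psi$. Equivalently,
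$$(\lambda+\varepsilon-\mathscr L)\psi\le2\varepsilon\psi.$$
Put $R=(\lambda+\varepsilon-\mathscr L)^{-1}$ and $\phi=R\psi$. Applying the positive operator $R$ to this inequality gives $0\ll\psi\le2\varepsilon\phi$. Hence $\phi\in\mathbb P$, and
$$\mathscr L\phi-\lambda\phi=\varepsilon\phi-\psi$$
lies between $-\varepsilon\phi$ and $\varepsilon\phi$. This equation also shows that $\phi_t(0)=\phi_t(T)$. ∎

**Proof of Theorem A.** Take $\lambda(\mathscr L)=\lambda$, and write $\phi^\varepsilon$ for the function in Proposition B.

*Part 3.* Proposition B gives $\lambda_+\le\lambda$, so $\lambda_+=\lambda$ by (3). It also gives $\|(\mathscr L-\lambda)\phi^\varepsilon\|\le\varepsilon\|\phi^\varepsilon\|$ for every $\varepsilon$, so $\lambda\in\sigma(\mathscr L)$. With (5), this yields $s(\mathscr L)=\lambda$.

In particular, an eigenvalue with an eigenfunction in $\mathbb P$ is at most $\lambda_-$ and at least $\lambda_+$, so it is the principal eigenvalue.

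*Part 4.* Fix $\varepsilon>0$. If $\widetilde L$ satisfies (L1), (L2) and is uniformly close enough to $L$, then $|(\widetilde L-L)\phi^\varepsilon|\le\varepsilon\phi^\varepsilon$. Hence
$$(\lambda-2\varepsilon)\phi^\varepsilon\le\widetilde{\mathscr L}\phi^\varepsilon\le(\lambda+2\varepsilon)\phi^\varepsilon.$$
Part 3, applied to $\widetilde L$, gives $|\lambda(\widetilde{\mathscr L})-\lambda|\le2\varepsilon$.

*Parts 1 and 2.* For $\delta>0$, let $Q_\delta(x,t)$ be the diagonal matrix with entries $\lambda-(\mathscr L\phi^\delta)_i/\phi^\delta_i$. It is continuous and periodic, and
$$-\delta I\le Q_\delta\le\delta I,\qquad(\mathscr L+Q_\delta)\phi^\delta=\lambda\phi^\delta.$$
Given $\varepsilon>0$, let $\delta=\delta(\varepsilon)$ be the largest number $2^k\le\varepsilon$ with $k\in\mathbb Z$. Define
$$L^\pm_\varepsilon=L+Q_\delta\pm(3\delta+\varepsilon)I.$$
Only the diagonal has changed, so (L1) and (L2) still hold. Moreover $\varepsilon I\le\pm(L^\pm_\varepsilon-L)\le5\varepsilon I$. The function $\phi^\delta\in\mathbb P$ is an eigenfunction of both $\mathscr L^\pm_\varepsilon$, so
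$$\lambda_p(\mathscr L^\pm_\varepsilon)=\lambda\pm(3\delta(\varepsilon)+\varepsilon).$$
These numbers are ordered, are strictly monotone in $\varepsilon$, and tend to $\lambda$.

It remains to check that the matrices are monotone. Let $\varepsilon<\varepsilon'$ and $\delta'=\delta(\varepsilon')$. Either $\delta'=\delta$, or $\delta'\ge2\delta$ and then $\delta+\delta'\le3(\delta'-\delta)$. In both cases $|Q_{\delta'}-Q_\delta|\le3(\delta'-\delta)I$. Therefore $\pm(L^\pm_{\varepsilon'}-L^\pm_\varepsilon)\ge(\varepsilon'-\varepsilon)I$. ∎

**Remarks.** Some authors realize $\mathscr L$ on the subspace of periodic functions in $Y$. The proof is unchanged, because the resolvent preserves this subspace and $\phi^\varepsilon$ has a periodic derivative.

Our matrices $L^\pm_\varepsilon$ differ from those constructed in [1], which are time-independent scalar shifts of $L$ and vary continuously with $\varepsilon$. Theorem A asserts neither property. Both constructions change only the diagonal, by $O(\varepsilon)$.

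## 4. Threshold dynamics

Consider nonnegative solutions $u\in C^1([0,\infty);X)$ of
$$u'=\mathcal Ju+F(x,t,u),\qquad u(0)=u_0.\tag{6}$$
In the notation of [1], $F_i=f_i-d_i^*(x)u_i$. The linear diagonal term does not affect the hypotheses of [1], which are as follows.

- **(F1)** $F$ and $D_uF$ are continuous on $\overline\Omega\times\mathbb R\times\mathbb R^m_+$ and $T$-periodic in $t$. Also $F(x,t,0)=0$, and $\partial_{u_k}F_i\ge0$ for $i\neq k$.
- **(F2)** For some $(x_0,t_0)$, the matrix $D_uF(x_0,t_0,u)$ is irreducible for all $u\ge0$.
- **(F3)** For $u\gg0$ and $0<\alpha<1$, the vector $F(x,t,\alpha u)-\alpha F(x,t,u)$ is nonnegative and nonzero.

If this vector is always $\gg0$, then $F$ is *strongly subhomogeneous*. An *upper solution* is a function $\overline U\in C^1([0,T];X)$ with
$$\overline U\gg0,\qquad \overline U'\ge\mathcal J\overline U+F(x,t,\overline U),\qquad \overline U(0)\ge\overline U(T).$$
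The matrix $L=D_uF(x,t,0)$ satisfies (L1) and (L2). Let $\lambda=\lambda(\mathscr L)$.

**Theorem C.** *Assume (F1)–(F3).*

1. *Suppose that $\lambda>0$ and an upper solution $\overline U$ exists. Then (6) has a unique nonzero $T$-periodic solution $U$, and $0\ll U\le\overline U$. Every nonzero solution satisfies $u(\cdot+nT)\to U$ uniformly on $\overline\Omega\times[0,T]$.*
2. *If $\lambda\le0$, there is no nonzero $T$-periodic solution. If $\lambda<0$, every solution decays exponentially in $X$.*
3. *Suppose that $\lambda=0$ and an upper solution exists. Then $\langle u(t)\rangle\to0$ for every solution. All solutions tend to zero uniformly if and only if*

   **(N)** *for every $x\in\overline\Omega$, the only nonnegative $T$-periodic solution of $y'=F(x,t,y)$ is zero.*

Parts 1 and 2 contain every assertion of [1, Theorem 1.2] except one. That assertion is uniform extinction when $\lambda=0$, an upper solution exists and $F$ is strongly subhomogeneous. The example at the end of this section disproves it. Zhang and Zhao [10] also point out, in their setting, that the Collatz–Wielandt numbers alone do not determine the critical dynamics.

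Part 1 is proved by a part-metric argument, a method used for scalar nonlocal equations in [4, 13]. It avoids the maximum principles and uniqueness theory for discontinuous periodic solutions used in [1].

We omit $x,t$ from $F$ when convenient. Local well-posedness and comparison for (6) are standard. By (F3) and continuity, $F(\alpha u)\ge\alpha F(u)$ for $u\ge0$ and $0<\alpha\le1$. Dividing by $\alpha$ and letting $\alpha\to0$ gives $F(u)\le Lu$. Thus $0\le u(t)\le\Phi(t,0)u_0$, and solutions are global. The period map $Su_0=u(T)$ is continuous and order preserving, and
$$Sv\le Pv,\qquad S(\alpha v)\ge\alpha Sv.$$
If $\overline U$ is an upper solution, so is $\gamma\overline U$ for every $\gamma\ge1$.

**Lemma 3.** *Fix $0<a\le b$, and let $p$ be as in the proof of Lemma 1.*

*(i) There is $c=c(b)>0$ such that any two solutions with $0\le v\le w\le b\mathbf 1$ satisfy*
$$w(pT)-v(pT)\ge c\,\langle w(0)-v(0)\rangle\mathbf 1.$$

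*(ii) There is a continuous $h:(0,1)\to(0,\infty)$ such that every solution with $a\mathbf 1\le u\le b\mathbf 1$ satisfies*
$$S^{p+1}(\alpha u_0)\ge(\alpha+h(\alpha))\,S^{p+1}u_0\qquad(0<\alpha<1).$$

*Proof.* Choose $\kappa=\kappa(b)$ with $D_uF+\kappa I\ge I$ for $u\in[0,b]^m$.

(i) The difference $z=w-v$ solves $z'=(\mathcal J+\widetilde L)z$, where $\widetilde L=\int_0^1D_uF(v+sz)\,ds$. The proof of Lemma 1, applied on successive intervals of length $T$, gives
$$z(pT)\ge c(b)\,\overline M_{m-1}\cdots\overline M_1Ez(0).$$
Here each $\overline M_j$ is the integral of $\widetilde L+\kappa I$ over $\Omega$ and over one such interval.

For a nonempty proper subset $K\subset\{1,\dots,m\}$, the function
$$(x,t)\mapsto\min_{u\in[0,b]^m}\ \sum_{i\notin K,\ k\in K}\partial_{u_k}F_i(x,t,u)$$
is continuous, periodic and nonnegative, and it is positive at $(x_0,t_0)$. So there is $\beta=\beta(b)>0$ such that every $\overline M_j$ has diagonal entries at least $\beta$ and, for every $K$, an entry at least $\beta$ in $K^c\times K$. By induction, each column of $\overline M_j\cdots\overline M_1$ has at least $j+1$ entries that are at least $\beta^j$. Take $j=m-1$.

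(ii) Let $\eta(\alpha)$ be the minimum of $\sum_i[F_i(x,t,\alpha y)-\alpha F_i(x,t,y)]$ over all $x,t$ and all $y\in[a,b]^m$. It is continuous, and positive by (F3). Let $w$ be the solution starting at $\alpha u_0$, so that $\alpha u\le w\le u$. Then $z=w-\alpha u$ satisfies
$$z'\ge-\kappa z+F(\alpha u)-\alpha F(u).$$
Integration gives $\langle S(\alpha u_0)-\alpha Su_0\rangle\ge c\,\eta(\alpha)$. Apply (i) to the solutions starting at $\alpha Su_0$ and $S(\alpha u_0)$, which both lie below $u(\cdot+T)$. This gives
$$S^{p+1}(\alpha u_0)\ge S^p(\alpha Su_0)+c\,\eta(\alpha)\mathbf 1\ge\big(\alpha+c\,\eta(\alpha)/b\big)S^{p+1}u_0.\qquad∎$$

**Proof of Theorem C.**

*Part 1.* Choose $\psi\in\mathbb P$ with $\mathscr L\psi\ge\frac\lambda2\psi$. Since $F(\delta\psi)=\delta L\psi+o(\delta)$ uniformly, $\delta\psi$ is a subsolution of (6) for small $\delta>0$. For small $\delta$ and any $\gamma\ge1$, the set
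$$V=\{v\in X:\delta\psi(0)\le v\le\gamma\overline U(0)\}$$
is therefore nonempty and closed, and $SV\subset V$. All solutions starting in $V$ take values in one box $[a,b]^m$ with $a>0$.

Let $\alpha_n\in(0,1]$ be the largest number such that $S^nv\ge\alpha_nS^nw$ for all $v,w\in V$. The sets $S^nV$ are nested, so $\alpha_n$ is nondecreasing. If $\alpha_n<1$, Lemma 3(ii) gives
$$\alpha_{n+p+1}\ge\alpha_n+h(\alpha_n).$$
Hence $\alpha_n\to1$, and $\operatorname{diam}S^nV\le(1-\alpha_n)b\to0$. By completeness, all orbits in $V$ converge to one point $U_0\in V$, and $SU_0=U_0$.

Enlarging $V$ does not change $U_0$. Taking $\gamma=1$ shows that the periodic solution $U$ starting at $U_0$ satisfies $0\ll U\le\overline U$.

Any nonzero $u_0\ge0$ lies below some $\gamma\overline U(0)$. Lemma 3(i) with $v=0$ then gives $S^pu_0\gg0$, so $S^pu_0$ lies in some $V$. Thus $S^nu_0\to U_0$. Uniqueness follows, and continuous dependence gives uniform convergence over a period.

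*Part 2.* For $\lambda<0$, exponential decay follows from $u(t)\le\Phi(t,0)u_0$ and Lemma 2.

Let $\lambda\le0$. Then no solution stays in a box $[a,b]^m$ with $a>0$. Indeed, for such a solution Lemma 3(ii) would give
$$P^{p+1}S^nu_0\ge2S^{p+1}\big(\tfrac12S^nu_0\big)\ge\big(1+2h(\tfrac12)\big)S^{n+p+1}u_0\qquad(n\ge0).$$
Iterating, $P^{j(p+1)}u_0\ge(1+2h(\tfrac12))^ja\mathbf 1$ for all $j$, which contradicts Lemma 2.

It follows that
$$\langle w(nT)\rangle\to0\quad\text{for every solution with }w(T)\le w(0).\tag{7}$$
To see this, note that $w$ is bounded and $\langle w(nT)\rangle$ is nonincreasing. If the limit were positive, Lemma 3(i) and $w'\ge-\kappa w$ would confine $w(\cdot+pT)$ to such a box. In particular, (7) shows that every periodic solution is zero.

*Part 3.* Given $u$, choose $\gamma\ge1$ with $u_0\le\gamma\overline U(0)$, and let $w\ge u$ be the solution starting at $\gamma\overline U(0)$. By (7) and $\langle w\rangle'\le C\langle w\rangle$, we have $\langle w(t)\rangle\to0$. So $\langle u(t)\rangle\to0$, and $\mathcal Jw(t)\to0$ uniformly.

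The functions $w(x,t+nT)$ decrease to a limit $W(x,t)$. Passing to the limit in the time-integrated equation at a fixed $x$ shows that $W(x,\cdot)$ is a nonnegative periodic solution of $y'=F(x,t,y)$. If (N) holds, then $W=0$, and the convergence is uniform by Dini's theorem.

Conversely, suppose that $y$ violates (N) at $x$. Since $\mathcal Ju\ge0$, any solution with $u_0(x)\ge y(0)$ satisfies $u(x,t)\ge y(t)$ for all $t\ge0$. It does not tend to zero uniformly. ∎

The original conclusion is recovered under a pointwise irreducibility assumption.

**Corollary.** *Let $\lambda=0$ and let $F$ be strongly subhomogeneous. If $m=1$, or if $\int_0^TL(x,t)\,dt$ is irreducible for every $x\in\overline\Omega$, then (N) holds.*

*Proof.* Suppose that $y$ violates (N) at $x$. Since $y$ is periodic and $y'\ge-\kappa y$, each component is either identically zero or always positive.

If $y_i\equiv0$, then (F1) gives $0=F_i(y)\ge F_i(sy)\ge0$ for $0\le s\le1$, so $(Ly)_i\equiv0$. Thus $\ell_{ik}(x,\cdot)\equiv0$ whenever $y_i\equiv0$ and $y_k>0$. Irreducibility forces $y\gg0$.

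Now $y'=F(y)\ll2F(y/2)\le Ly$, so $y'\le Ly-\varepsilon y$ for some $\varepsilon>0$. Hence $A(x)y(0)\ge e^{\varepsilon T}y(0)$ and $r(A(x))>1$. This contradicts Lemma 2. ∎

**Example (uniform extinction can fail).** Let $\Omega=(0,1)$, $m=2$ and $d_i=d_i^*=1$. Let $J_i(x,y)=j(x-y)$, where $j$ is a continuous probability density equal to $1/4$ on $[-1,1]$. Then $\mathcal Jv=\frac14\int_0^1v\,dy$. For any $T>0$, take
$$F_1=-\sqrt x\,u_1+\frac{u_2}{1+u_2}-\max(u_1-1,0)^2,\qquad F_2=\sqrt x\,u_1-3u_2-u_2^2.$$
Condition (F1) holds, and (F2) holds at any $x_0>0$. Every term is concave in $u$ and vanishes at $u=0$, and each $F_i$ contains a strictly concave function of $u_2$. So $F$ is strongly subhomogeneous. The constant $\overline U=(3,1)$ is an upper solution, since
$$\mathcal J\overline U+F(\overline U)\le\big(\tfrac34+\tfrac12-4,\ \tfrac14+3-4\big)\ll0.$$

The linearization is
$$L(x)=\begin{pmatrix}-\sqrt x&1\\ \sqrt x&-3\end{pmatrix}.$$
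For $\varepsilon>0$, the function $\phi=\big((\varepsilon+\sqrt x)^{-1},\tfrac12\big)$ satisfies $\int_0^1\phi_1\,dx\le2$. Hence
$$\mathscr L\phi-\varepsilon\phi\le\big(\tfrac12-1+\tfrac12,\ \tfrac18+1-\tfrac32\big)\le0,$$
so $\lambda\le0$. The matrix $A(0)=e^{TL(0)}$ has eigenvalue $1$, so Lemma 2 gives $\lambda\ge0$.

Thus $\lambda=0$, and all hypotheses of [1, Theorem 1.2(3)] hold. But $y\equiv(1,0)$ solves $y'=F(0,t,y)$. The solution with $u_0=\mathbf 1$ therefore has $u_1(0,t)\ge1$ for all $t\ge0$.

The step that fails in [1] is its Theorem 4.3, which states that a bounded nonnegative periodic solution is either identically zero or everywhere positive. In this example, the function equal to $(1,0)$ at $x=0$ and to zero elsewhere is such a solution, and it is neither.

## References

1. M. Wang and L. Zhang, *Generalized principal eigenvalue of time-periodic cooperative nonlocal dispersal systems and applications*, arXiv:2502.10936. Statements and numbering refer to the February 2025 version.
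2. J. Coville, *On a simple criterion for the existence of a principal eigenfunction of some nonlocal operators*, J. Differential Equations 249 (2010).
3. W. Shen and A. Zhang, *Spreading speeds for monostable equations with nonlocal dispersal in space periodic habitats*, J. Differential Equations 249 (2010).
4. N. Rawal and W. Shen, *Criteria for the existence and lower bounds of principal eigenvalues of time periodic nonlocal dispersal operators and applications*, J. Dynam. Differential Equations 24 (2012).
5. H. Berestycki, J. Coville and H.-H. Vo, *On the definition and the properties of the principal eigenvalue of some nonlocal operators*, J. Funct. Anal. 271 (2016), 2701–2751.
6. Y.-H. Su, W.-T. Li, Y. Lou and F.-Y. Yang, *The generalised principal eigenvalue of time-periodic nonlocal dispersal operators and applications*, arXiv:1911.08956.
7. X. Bao and W. Shen, *Criteria for the existence of principal eigenvalues of time periodic cooperative linear systems with nonlocal dispersal*, Proc. Amer. Math. Soc. 145 (2017), 2881–2894.
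8. M. Wang and L. Zhang, *Approximation of the generalized principal eigenvalue of cooperative nonlocal dispersal systems and applications*, arXiv:2502.09917.
9. H. Wu, W.-T. Li, J.-W. Sun and H.-H. Vo, *Principal spectral theory and asymptotic analysis for time-periodic cooperative systems with temporally nonlocal dispersal*, arXiv:2602.09436.
10. L. Zhang and X.-Q. Zhao, *The Collatz–Wielandt spectral theory for order-preserving homogeneous systems with nonlocal dispersal*, arXiv:2612.02914.
11. M. Wang and L. Zhang, *Spectral bounds of cooperative nonlocal dispersal systems: monotonicity, domain limits, and applications*, arXiv:2611.33573.
12. H. R. Thieme, *Comparison of spectral radii and Collatz–Wielandt numbers for homogeneous maps, and other applications of the monotone companion norm on ordered normed vector spaces*, arXiv:1406.6657.
13. L. Kong and W. Shen, *Liouville type property and spreading speeds of KPP equations in periodic media with localized spatial inhomogeneity*, arXiv:1308.0531.
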